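\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\subjclass[2020]{Primary 43A70, Secondary 42A38, 28A80, 11L07}
\title[The Best Exponent in the $p$-Adic Uncertainty Principle]
{The Best Exponent in the $p$-Adic Fractal Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractal uncertainty principle, $p$-adic, porous sets, local lemma}

\begin{abstract}
We show that the best exponent in the fractal uncertainty principle for
$\nu$-porous sets of $p$-adic integers is $\exp(-\exp(\nu^{-1+o(1)}))$.
\end{abstract}

\maketitle

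\section{Introduction}

The fractal uncertainty principle of J. Bourgain and S. Dyatlov \cite{bd} says
that a function and its Fourier transform cannot both be concentrated near
fractal sets. It lies behind a number of results on spectral gaps and on
eigenfunctions of hyperbolic surfaces (see \cite{dy}, where the following form
can be found). A subset of $\mathbb{R}$ is $\nu$-porous down to scale $h$ if
every interval of length $\ell\in[h,1]$ contains an interval of length $\nu\ell$
that misses the set.

\begin{thm}\label{real}
For each $\nu>0$ there are $C,\beta>0$ with the following property. If
$X,Y\subset[0,1]$ are $\nu$-porous down to scale $h$, and $\widehat f$ is
supported in $h^{-1}Y$, then
$$
\|f\|_{L^2(X)}\le Ch^{\beta}\|f\|_{L^2(\mathbb{R})}.
$$
\end{thm}

The strength of the applications depends on the size of $\beta$. An explicit
value, involving iterated exponentials, was found by L. Jin and R. Zhang
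\cite{jz}. In the other direction, Dyatlov and Jin \cite{dj} gave discrete Cantor
sets whose exponent is exponentially small in a power of the base.

V. Badalucco and L. Franchi \cite{bf} recently proved the analogue of
Theorem~\ref{real} over the $p$-adic numbers. They obtain a strict contraction on
one block of scales from a theorem of B. Osgood, A. Siripuram and W. Wu
\cite{osw} on Fourier minors, and then iterate. This leaves the problem of
determining the best exponent $\beta$ in terms of the porosity, for which we know
of no earlier two-sided estimate. We will show that the best exponent is attained
and that, for $\nu\le10^{-3}$,
\begin{equation}\label{main}
\frac{1}{20\nu}\le\log_p\log\frac1\beta\le\frac{27}{\nu}\log_2\frac1\nu .
\end{equation}
Thus $\log\log(1/\beta)=\nu^{-1+o(1)}$ as $\nu\to0$, uniformly in $p$, and no
proof can give a singly exponential bound. We do not know whether the logarithm
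on the right of \eqref{main} is needed. We will also show that the same exponent
serves for every nondegenerate analytic phase.

The right-hand inequality comes from making the argument of \cite{bf}
quantitative. The left-hand inequality is the main point. To prove it we regard a
function as a tensor with one factor for each digit. Each hole in $X$ or $Y$ is
then controlled, up to a doubly exponentially small error, by a linear condition
of small rank on about $1/\nu$ consecutive digits. Such conditions can be
satisfied simultaneously, however many digits there are.

\section{Porous Sets of $p$-Adic Integers}\label{prelim}

We recall only the notation that is used below, and refer to \cite{ta} for
Fourier analysis on $\Qp$. Write $e(\theta)=e^{2\pi i\theta}$. For $x\in\Qp$ we
take $e(x)$ to mean $e$ of the fractional part of $x$. The Fourier transform is
$$
\widehat f(\xi)=\int_{\Qp}f(x)e(-x\xi)\,dx,
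$$
where $\Zp$ has measure one.

Throughout, $n\ge1$ and $N=p^n$. We identify $\Z/N\Z$ with $\{0,\dots,N-1\}$, and
with the set of balls of radius $p^{-n}$ in $\Zp$. If $x=\sum_{i<n}x_ip^i$ with
$0\le x_i<p$, then $x_i$ is called digit $i$ of $x$. A \emph{ball of depth $j$}
is a residue class modulo $p^j$, so it is given by fixing the first $j$ digits.
The operator
$$
\F_nf(y)=N^{-1/2}\sum_{x\in\Z/N\Z}e(-xy/N)f(x)
$$
is unitary on $\ell^2(\Z/N\Z)$. If $f$ is regarded as a function on $\Qp$ that
vanishes outside $\Zp$, then $\widehat f$ vanishes outside $p^{-n}\Zp$ and
$\widehat f(p^{-n}y)=N^{-1/2}\F_nf(y)$.

Fix an integer $L\ge1$ and put $\nu=p^{-L}$. We call $X\subset\Z/N\Z$
\emph{porous} if, for $0\le j\le n-L$, every ball of depth $j$ contains a ball of
depth $j+L$ that misses $X$. The following facts are immediate. Single points are
porous, and so are subsets of porous sets. If $X$ is porous and $1\le m<n$, then
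the reduction of $X$ modulo $p^m$ is porous, and so is each fibre
$$
X(a)=\{u\in\Z/p^{n-m}\Z: a+p^mu\in X\},\qquad 0\le a<p^m.
$$
Finally we define
$$
R_n=\max\big\{\|\one_Y\F_n\one_X\|: X,Y\subset\Z/N\Z\text{ porous}\big\},
$$
where the norm is the operator norm on $\ell^2$. Changing the sign in the
exponential does not affect this norm. Taking $X$ and $Y$ to be points shows that
$N^{-1/2}\le R_n\le1$.

\section{$p$-Adic Uncertainty Estimates}

This section is devoted to the following theorem.

\begin{thm}\label{best}
There is a number $\beta=\beta(p,L)\in(0,1/2]$ such that
\begin{equation}\label{two}
N^{-\beta}\le R_n\le p^3N^{-\beta}
\end{equation}
for all $n\ge1$. It satisfies
$$
\beta\ge\exp\big(-p^{27\nu^{-1}\log_2(1/\nu)}\big),
$$
and if $\nu\le10^{-3}$, then
$$
\beta\le\exp\big(-p^{1/(20\nu)}\big).
$$
\end{thm}

We first draw two consequences. The first is the counterpart of
Theorem~\ref{real}, with the best exponent.

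\begin{cor}\label{field}
Let $X,Y\subset\Zp$ be unions of balls of radius $p^{-n}$ that are porous as
subsets of $\Z/N\Z$. If $f\in L^2(\Qp)$ and $\widehat f$ is supported in
$p^{-n}Y$, then
$$
\|f\|_{L^2(X)}\le p^3N^{-\beta}\|f\|_{L^2(\Qp)}.
$$
For every $n$ there are such $X$, $Y$ and $f\ne0$ with
$\|f\|_{L^2(X)}\ge N^{-\beta}\|f\|_{L^2(\Qp)}$.
\end{cor}

\begin{proof}
Let $g=f\one_{\Zp}$. The set $p^{-n}Y$ is a union of cosets of $\Zp$, so it
supports $\widehat g=\widehat f*\one_{\Zp}$. Hence $g$ is a function on $\Z/N\Z$
with $\F_ng$ supported in $Y$. As
$\|\one_X\F_n^*\one_Y\|=\|\one_Y\F_n\one_X\|$, we get
$$
\|f\|_{L^2(X)}=\|g\|_{L^2(X)}\le R_n\|g\|_{L^2}\le R_n\|f\|_{L^2}.
$$
Equality holds for a suitable function on $\Z/N\Z$ when $X$ and $Y$ attain $R_n$.
Now apply \eqref{two}.
\end{proof}

The second consequence concerns nonlinear phases. As in the real case \cite{bd},
the phase is linearised at the square root of the smallest scale.

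\begin{cor}\label{phase}
Let $\Phi(x,y)$ be a power series whose coefficients lie in $\Zp$ and tend to
zero, and suppose that $|\Phi_{xy}|_p=1$ on $\Zp^2$. Let
$$
Tf(y)=N^{-1/2}\sum_{x\in\Z/N\Z}e(\Phi(x,y)/N)f(x).
$$
Then $\|\one_YT\one_X\|\le p^9N^{-\beta}$ for all porous $X,Y\subset\Z/N\Z$.
\end{cor}

\begin{proof}
The case $n=1$ is trivial, so let $m=\lfloor n/2\rfloor\ge1$ and $k=n-m$. We
split each of $X$ and $Y$ into $p^2$ pieces according to digits $0$ and $m$. This
costs a factor $p^2$ in the norm. Since $p^2R_m^2\le p^9N^{-\beta}$ by
\eqref{two}, it is enough to prove the bound $R_m^2$ when these two digits are
constant on $X$ and on $Y$.

Write $x=a+p^ku$ and $y=b+p^kv$ with $0\le a,b<p^k$, and let $A$ and $B$ be the
sets of $a$ and $b$ that occur for $x\in X$ and $y\in Y$. As $k\le m+1$,
reduction modulo $p^m$ is injective on $A$ and on $B$, and the images are porous.
As $2k\ge n$, Taylor's formula gives
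$$
e\Big(\frac{\Phi(x,y)}{N}\Big)=e\Big(\frac{\Phi(a,b)}{N}\Big)\,
e\Big(\frac{u\Phi_x(a,b)}{p^m}\Big)\,e\Big(\frac{v\Phi_y(a,b)}{p^m}\Big).
$$
If $b\equiv b'$ modulo $p$, then $|\Phi_x(a,b)-\Phi_x(a,b')|_p=|b-b'|_p$. So for
fixed $a$ the map $b\mapsto\Phi_x(a,b)$ takes a ball of depth one in $\Z/p^m\Z$
bijectively onto another, and it takes balls to balls of the same depth. It
therefore maps $B$ injectively onto a porous subset of $\Z/p^m\Z$. The same holds
for $a\mapsto\Phi_y(a,b)$ on $A$.

Let $f$ be supported in $X$, and put
$$
h(a,b)=p^{-m/2}\sum_ue\big(u\Phi_x(a,b)/p^m\big)f(a+p^ku).
$$
The fibres of $X$ are porous, so
$\sum_{b\in B}|h(a,b)|^2\le R_m^2\sum_u|f(a+p^ku)|^2$ for each $a$. Moreover
$$
Tf(b+p^kv)=p^{-k/2}\sum_{a\in A}e\big(v\Phi_y(a,b)/p^m\big)\,
e\big(\Phi(a,b)/N\big)h(a,b).
$$
The fibres of $Y$ are porous and $k\ge m$, so
$$
\sum_{v\in Y(b)}|Tf(b+p^kv)|^2\le R_m^2\sum_{a\in A}|h(a,b)|^2
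$$
for each $b\in B$. Summing over $b$ gives $\|\one_YTf\|\le R_m^2\|f\|$.
\end{proof}

Five lemmas go into the proof of Theorem~\ref{best}. The first says that $R_n$ is
multiplicative up to a constant. Its upper bound is Lemma~3.1 of \cite{bf}, and
for Cantor sets it is due to Dyatlov and Jin \cite{dj}. The lower bound is what
allows an example at a single scale to limit the exponent.

\begin{lem}\label{mult}
For $m,k\ge1$ we have $R_{m+k}\le R_mR_k$. If $m\ge4$, then also
$$
R_{m+k}\ge p^{-3}R_mR_k.
$$
\end{lem}

\begin{proof}
Let $n=m+k$, and write $x=a+p^mu$ and $y=b+p^kv$ with $0\le a,v<p^m$ and
$0\le u,b<p^k$. Then
\begin{equation}\label{split}
e(-xy/N)=e(-av/p^m)\,e(-ab/N)\,e(-ub/p^k).
\end{equation}
Thus $\F_n$ acts by applying $\F_k$ from $u$ to $b$, multiplying by $e(-ab/N)$,
and applying $\F_m$ from $a$ to $v$. Suppose that $X$ and $Y$ are porous. For
fixed $a$, the first step goes from $X(a)$ to the reduction of $Y$ modulo $p^k$.
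For fixed $b$, the last step goes from the reduction of $X$ modulo $p^m$ to
$Y(b)$. All these sets are porous, so $R_n\le R_mR_k$.

For the lower bound, choose porous sets such that $A=\one_{Y_1}\F_m\one_{X_1}$
has norm $R_m$ and $B=\one_{Y_2}\F_k\one_{X_2}$ has norm $R_k$. Divide $[0,p^m)$
into $p^4$ intervals $I$ according to the last four digits. Since
$AA^*=\sum_IA\one_IA^*$, one of them satisfies $\|A\one_I\|\ge p^{-2}R_m$.
Similarly there is an interval $J\subset[0,p^k)$, given by fixing the last digit,
with $\|\one_JB\|\ge p^{-1/2}R_k$. Let
$$
X=\{a+p^mu:a\in X_1\cap I,\ u\in X_2\},\qquad
Y=\{b+p^kv:b\in Y_2\cap J,\ v\in Y_1\}.
$$

To see that $X$ is porous, take a ball of depth $j\le n-L$. If $j\le m-L$ we use
the porosity of $X_1$, and if $j\ge m$ we use that of $X_2$. If $m-L<j<m$, then
digit $m-1$ is free on the ball but constant on $X$. The ball therefore contains
a ball of depth $m\le j+L$ that misses $X$. The same argument applies to $Y$.

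Let $a_0$ and $b_0$ be the left endpoints of $I$ and $J$, and put
$s=(a-a_0)/p^m$ and $t=(b-b_0)/p^k$, so that $0\le s<p^{-4}$ and $0\le t<p^{-1}$.
Then $e(-ab/N)$ equals $e(-st)$ times a unimodular function of $a$ and a
unimodular function of $b$. By \eqref{split}, the norm of $\one_Y\F_n\one_X$ is
that of
$$
\sum_{l=0}^\infty\frac{(-2\pi i)^l}{l!}\,
\big(A\one_Is^l\big)\otimes\big(t^l\one_JB\big),
$$
where $s^l$ and $t^l$ act by multiplication. The term with $l=0$ has norm
$M=\|A\one_I\|\,\|\one_JB\|$, and the $l$th term has norm at most
$M(2\pi p^{-5})^l/l!$. Hence
$$
R_n\ge\big(2-e^{\pi/16}\big)M\ge p^{-1/2}M\ge p^{-3}R_mR_k,
$$
as $2-e^{\pi/16}>3/4$.
\end{proof}

The next two lemmas give the lower bound for $\beta$.

\begin{lem}\label{size}
Suppose that $Y\subset\Z/N\Z$ is porous and $n\ge4kp^L+L$, where $k\ge1$ is an
integer. Then $|Y|\le2^{-k}N$.
\end{lem}

\begin{proof}
Let $\mu_j$ be the proportion of the balls of depth $j$ that meet $Y$, so that
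$1\ge\mu_0\ge\dots\ge\mu_n=|Y|/N$. Exactly $p^i(\mu_{i-1}-\mu_i)$ balls of depth
$i$ miss $Y$ and have a parent that meets $Y$. If $j\le n-L$, every ball of depth
$j$ that meets $Y$ contains one of these with $j<i\le j+L$. Thus
$$
\mu_j\le\sum_{l=1}^Lp^l(\mu_{j+l-1}-\mu_{j+l}).
$$
Put $Q=4p^L$ and sum over $j_0\le j<j_0+Q$, where $j_0+Q\le n-L$. The right side
telescopes, and we obtain
$$
Q\mu_{j_0+Q}\le(p+\dots+p^L)\mu_{j_0}\le2p^L\mu_{j_0}.
$$
So $\mu_{j_0+Q}\le\mu_{j_0}/2$, and we apply this with $j_0=0,Q,\dots,(k-1)Q$.
\end{proof}

The nonvanishing of the determinant in the next proof is due to Osgood, Siripuram
and Wu \cite{osw}. We prove it by reduction modulo $1-\zeta$, as in Frenkel's
proof \cite{fr} of Chebotar\"ev's theorem.

\begin{lem}\label{gap}
Suppose that $n\ge L$, that $X\subset\Z/N\Z$ is porous, and that $|Y|\le\nu N$.
Then
$$
\|\one_Y\F_n\one_X\|^2\le1-N^{-2N^2}.
$$
\end{lem}

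\begin{proof}
Let $D=\nu N=p^{n-L}$. We may enlarge $Y$ so that $|Y|=D$. Every ball of depth
$n-L$ has a point outside $X$, so there is a complete residue system $A$ modulo
$D$ that is disjoint from $X$. Let $\zeta=e(1/N)$ and
$V=(\zeta^{ay})_{a\in A,\,y\in Y}$.

Suppose that $\det V=0$. Then there are $c_a\in\Z[\zeta]$, not all divisible by
$1-\zeta$, such that $G(T)=\sum_{a\in A}c_aT^a$ vanishes at $\zeta^y$ for all
$y\in Y$. So $\prod_{y\in Y}(T-\zeta^y)$ divides $G$ in $\Z[\zeta][T]$. Now
$\Z[\zeta]/(1-\zeta)=\mathbb{F}_p$, and there this product becomes
$(T-1)^D=T^D-1$. The exponents $a$ are distinct modulo $D$, so every $c_a$
reduces to zero. This is a contradiction.

Thus $\det V$ is a nonzero algebraic integer in a field of degree at most $N$. By
Hadamard's inequality each of its conjugates has modulus at most $D^{D/2}$.
Taking the norm gives $|\det V|\ge D^{-DN/2}$. The singular values of $V$ are at
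most $D$, so the least of them satisfies $\sigma\ge D^{-DN/2-D}$. As $D\le N/2$,
it follows that $\sigma^2/N\ge N^{-2N^2}$. If $g$ is supported in $Y$, then
$$
\|\one_X\F_n^*g\|^2\le\|g\|^2-\|\one_A\F_n^*g\|^2\le(1-\sigma^2/N)\|g\|^2,
$$
and the lemma follows by taking adjoints.
\end{proof}

For the upper bound on $\beta$ we identify $\ell^2(\Z/N\Z)$ with
$(\C^p)^{\otimes n}$, with one factor for each digit. An operator \emph{acts on}
a set of $w$ consecutive digits if it is the tensor product of an operator $\Pi$
on those factors with the identity on the others. Its \emph{relative rank} is
$p^{-w}\operatorname{rank}\Pi$. The following dimension count is a
one-dimensional form of the quantum local lemma of A. Ambainis, J. Kempe and
O. Sattath \cite{aks}; a similar recursion appears in \cite{mo}.

\begin{lem}\label{local}
Suppose that we are given finitely many operators, each acting on at most $W$
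consecutive digits. For $1\le t\le n$, let $r_t$ be the sum of the relative ranks
of those whose last digit is digit $t-1$. Suppose that $r_t\le1/(4W)$ for $t<n$,
and that $r_n<1/2$. Then the operators have a nonzero common null vector.
\end{lem}

\begin{proof}
Let $V_t\subset(\C^p)^{\otimes t}$ be the common kernel of the operators that act
within the first $t$ digits, and let $\rho_t=p^{-t}\dim V_t$, with $\rho_0=1$.
Put $t'=\max\{t-W,0\}$. The space $V_t$ is cut out of $V_{t-1}\otimes\C^p$ by the
operators whose last digit is $t-1$. We have
$$
V_{t-1}\otimes\C^p\subset V_{t'}\otimes(\C^p)^{\otimes(t-t')},
$$
and on the larger space such an operator, of relative rank $r$, has rank at most
$rp^t\rho_{t'}$. Therefore
\begin{equation}\label{rec}
\rho_t\ge\rho_{t-1}-r_t\rho_{t'}.
\end{equation}

Suppose that $\rho_i\ge(1-\frac1{2W})\rho_{i-1}$ for all $1\le i<t$. Then
$\rho_{t-1}>0$ and
$$
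\rho_{t-1}\ge\Big(1-\frac1{2W}\Big)^{W}\rho_{t'}\ge\frac{\rho_{t'}}2,
$$
so \eqref{rec} gives $\rho_t\ge(1-2r_t)\rho_{t-1}$. For $t<n$ this continues the
induction, and for $t=n$ it gives $\rho_n>0$.
\end{proof}

\begin{lem}\label{example}
Let $W=\lfloor1/(12\nu)\rfloor$ and $\varepsilon=\exp(-p^{W-3L})$, and suppose
that $W\ge L$. Then
$$
R_n^2\ge1-n\varepsilon^2
$$
for all $n\ge L$.
\end{lem}

\begin{proof}
Let $X\subset\Z/N\Z$ consist of the elements that do not have $L$ consecutive
zero digits. It is porous, since in any ball of depth $j\le n-L$ we may set the
next $L$ digits equal to zero. We will find $f\ne0$, supported in $X$, with
\begin{equation}\label{goal}
\|\one_{X^c}\F_nf\|^2\le n\varepsilon^2\|f\|^2.
\end{equation}
As $\F_n$ is unitary, this proves the lemma.

For $0\le s\le n-L$, let $H_s$ be the set of $y$ for which the fractional part of
$y/p^{n-s}$ is less than $\nu$. This says that digits $n-s-L,\dots,n-s-1$ of $y$
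vanish, so $X^c$ is the union of the sets $H_s$. Let $S_sf(x)=f(x+p^s)$. Then
\begin{equation}\label{shift}
\F_nS_sf(y)=e(y/p^{n-s})\,\F_nf(y).
\end{equation}

Put $K=p^{W-L}$ and
$$
P(z)=\left(\frac{1+e(-\nu/2)z}{2\cos(\pi\nu/2)}\right)^K,
\qquad\text{so that}\qquad
|P(e(\theta))|=\left|\frac{\cos\pi(\theta-\nu/2)}{\cos(\pi\nu/2)}\right|^K.
$$
We have $|P(e(\theta))|\ge1$ for $0\le\theta\le\nu$. By \eqref{shift},
\begin{equation}\label{hole}
\|\one_{H_s}\F_nf\|\le\|P(S_s)f\|.
\end{equation}
Let $\Gamma$ be the open arc $\{e(\theta):|\theta-\nu/2|<\nu\}$. Since
$\cos\pi\nu\le\cos^2(\pi\nu/2)$, on the rest of the unit circle we have
\begin{equation}\label{small}
|P|\le\cos^K(\pi\nu/2)\le\exp(-\nu^2K)=\varepsilon.
\end{equation}

Because of carries, $S_s$ does not act on a bounded number of digits, and we
replace it by an operator that does. Let $w=\min\{W,n-s\}$, so that $w\ge L$. For
each $x$, let $u(x)\in[0,p^w)$ be the number formed by digits $s,\dots,s+w-1$.
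Let $U_s$ send the point mass $\delta_x$ to $\delta_{x'}$, where
$u(x')\equiv u(x)-1$ modulo $p^w$ and the other digits of $x'$ are those of $x$.
We claim that
\begin{equation}\label{same}
P(S_s)f=P(U_s)f\quad\text{whenever $f$ is supported in $X$.}
\end{equation}
Indeed $S_s\delta_x=\delta_{x-p^s}$, so $S_s=U_s$ if $s+w=n$. Otherwise $w=W$.
For $x\in X$ the last $L$ digits of $u(x)$ are not all zero, so $u(x)\ge K$.
Subtracting $kp^s$ from $x$, with $0\le k\le K$, then changes no digit beyond
these $W$. Hence $S_s^k\delta_x=U_s^k\delta_x$ for such $k$, and \eqref{same}
follows as $P$ has degree $K$.

The operator $U_s$ is unitary and acts on $w$ digits as a cyclic shift, with each
$p^w$th root of unity as a simple eigenvalue. At most $2\nu p^w$ of these roots
lie in $\Gamma$, because $2\nu p^w$ is an integer. So the spectral projection
$\Pi_s$ of $U_s$ for the arc $\Gamma$ acts on the same digits and has relative
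rank at most $2\nu$.

We apply Lemma~\ref{local} to the operators $\Pi_s$, together with the operators
$E_s$ of multiplication by the indicator function of
$\{x:x_s=\dots=x_{s+L-1}=0\}$, for $0\le s\le n-L$. Each $E_s$ has relative rank
$\nu$. For $t<n$, at most one $E_s$ and one $\Pi_s$ have last digit $t-1$, so
$r_t\le3\nu\le1/(4W)$. One $E_s$ and at most $W$ of the $\Pi_s$ have last digit
$n-1$, so
$$
r_n\le\nu+2\nu W\le\tfrac1{12}+\tfrac16<\tfrac12.
$$
We obtain $f\neq0$ with $E_sf=\Pi_sf=0$ for all $s$. The first conditions say
that $f$ is supported in $X$. The second, with \eqref{hole}, \eqref{same} and
\eqref{small}, give
$$
\|\one_{H_s}\F_nf\|\le\|P(U_s)f\|\le\varepsilon\|f\|.
$$
There are at most $n$ values of $s$, so \eqref{goal} holds.
\end{proof}

\noindent\textit{Proof of Theorem \ref{best}.}
By the upper bound in Lemma~\ref{mult} and Fekete's lemma, the limit
$$
\beta=\lim_{n\to\infty}\frac{-\log R_n}{n\log p}
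$$
exists, and $R_n\ge N^{-\beta}$ for all $n$. Since $N^{-1/2}\le R_n\le1$, we have
$0\le\beta\le1/2$. If $n\ge4$, the lower bound in Lemma~\ref{mult} gives
$R_{jn}\ge(p^{-3}R_n)^j$ for all $j\ge1$. Letting $j\to\infty$, we find that
$R_n\le p^3N^{-\beta}$. For $n\le3$ this is trivial, so \eqref{two} is proved.

Next let $k=\lceil\log_2(1/\nu)\rceil$ and $n=4kp^L+L$, so that
$$
9\le n\le9\nu^{-1}\log_2(1/\nu).
$$
By Lemma~\ref{size}, every porous subset of $\Z/N\Z$ has at most $\nu N$
elements. Lemma~\ref{gap} and \eqref{two} then give
$$
N^{-2\beta}\le R_n^2\le1-N^{-2N^2}.
$$
Hence $\beta\ge N^{-2N^2}/(2\log N)$, and as $N\ge2^9$,
$$
\beta\ge\exp(-N^3)\ge\exp\big(-p^{27\nu^{-1}\log_2(1/\nu)}\big).
$$

Finally suppose that $\nu\le10^{-3}$, and take $W$ and $\varepsilon$ as in
Lemma~\ref{example}. Since $L\le\log_2(1/\nu)$,
$$
W-3L\ge\frac1{12\nu}-1-3\log_2\frac1\nu\ge\frac1{20\nu}.
$$
In particular $W\ge L$ and $\varepsilon\le1/14$. Let
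$n=\lfloor\varepsilon^{-2}/2\rfloor$, so that $n\ge\varepsilon^{-2}/4\ge L$. By
Lemma~\ref{example} and \eqref{two},
$$
p^{-1/2}\le2^{-1/2}\le R_n\le p^{3-\beta n}.
$$
Therefore
$$
\beta\le\frac{7}{2n}\le14\varepsilon^2\le\varepsilon
\le\exp\big(-p^{1/(20\nu)}\big),
$$
which completes the proof.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{aks} A. Ambainis, J. Kempe and O. Sattath, A quantum Lov\'asz local
lemma, \textit{J. ACM} \textbf{59} (2012), Art.~24.

\bibitem{bf} V. Badalucco and L. Franchi, Fractal uncertainty principle over
$\mathbb{Q}_p$, preprint (2026), arXiv:2607.11534.

\bibitem{bd} J. Bourgain and S. Dyatlov, Spectral gaps without the pressure
condition, \textit{Ann. of Math.} \textbf{187} (2018), 825--867.

\bibitem{dy} S. Dyatlov, An introduction to fractal uncertainty principle,
\textit{J. Math. Phys.} \textbf{60} (2019), 081505.

\bibitem{dj} S. Dyatlov and L. Jin, Resonances for open quantum maps and a
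fractal uncertainty principle, \textit{Comm. Math. Phys.} \textbf{354} (2017),
269--316.

\bibitem{fr} P.E. Frenkel, Simple proof of Chebotar\"ev's theorem on roots of
unity, preprint (2003), arXiv:math/0312398.

\bibitem{jz} L. Jin and R. Zhang, Fractal uncertainty principle with explicit
exponent, \textit{Math. Ann.} \textbf{376} (2020), 1031--1057.

\bibitem{mo} R. Movassagh, E. Farhi, J. Goldstone, D. Nagaj, T.J. Osborne and
P.W. Shor, Unfrustrated qudit chains and their ground states,
\textit{Phys. Rev. A} \textbf{82} (2010), 012318.

\bibitem{osw} B. Osgood, A. Siripuram and W. Wu, Discrete sampling and
interpolation: universal sampling sets for discrete bandlimited spaces,
\textit{IEEE Trans. Inform. Theory} \textbf{58} (2012), 4176--4200.

\bibitem{ta} M.H. Taibleson, \textit{Fourier analysis on local fields},
Princeton Univ. Press, Princeton, NJ, 1975.

\end{thebibliography}
\end{document}
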